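# Existence threshold and stability of symmetry-breaking dark solitons in linearly coupled bimodal systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two linearly coupled defocusing Gross–Pitaevskii (GP) equations with mixing coefficient $\kappa$ and relative cross-repulsion $g$. Sakaguchi and Malomed found dark solitons (DSs) with split components in this system and reported, on the basis of simulations, that all of them are stable. We prove that the split DS exists precisely below an explicit value $\kappa_c(g)$, and that it is unique. Its stability depends on $g$. For $0<g<1$, every split DS is exponentially unstable. For $1<g\le3$, which includes the optical fiber ($g=2$), it is nonlinearly (orbitally) stable on both the symmetric and asymmetric backgrounds. At the transition between these backgrounds we prove the absence of growing eigenmodes. For large $g$, the DS is stable at weak mixing, but becomes unstable at intermediate $\kappa$. All results are obtained analytically.

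## I. Introduction

Linear mixing competes with cross-repulsion in birefringent fibers and in Rabi-coupled Bose–Einstein condensates. For $g>1$, a continuous wave (CW) of density $n$ loses its symmetry at $\kappa<\kappa_{\rm thr}\equiv(g-1)n/2$ [1,2]. Ref. [1] showed that the components of a DS split on this asymmetric background ("outer immiscibility"), and may split in the core even on the symmetric one ("inner immiscibility"). An exact split DS was given for $g=3$. For other $g$ the solutions and their existence boundary were found numerically, and the boundary was approximated by the variational formula $\kappa_c\approx(7g-1)n/24$.

The numerical evidence on stability is contradictory. Ref. [1] reports that all split DSs are stable, including those with $g<1$. Ref. [2] reports that the same patterns on the asymmetric background are unstable, with an example at $g=3$.

Rigorous results are available for other states: the scalar black soliton [3], nodeless domain walls [4,5], and scalar DSs embedded in a two-component system without mixing [6]. The bifurcation of a scalar DS into vector states was studied in Ref. [7], and Josephson vortices and magnetic solitons in Ref. [8]. The $g=3$ soliton is equivalent to the type-II ferrodark soliton of a spin-1 condensate, whose negative inertial mass is known from exact moving solutions [9].

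Our objective is to prove the following statements. Define

$$
\kappa_c=\begin{cases}\dfrac n{16}\left[5(1+g)-\sqrt{(1+g)(25-7g)}\right],&0<g\le3,\\[2mm] \kappa_{\rm thr},&g\ge3.\end{cases}\tag{1}
$$

1. **Existence.** For every $g>0$, a split DS exists if and only if $\kappa<\kappa_c$, and it is unique.
2. **Miscible case.** For $0<g<1$, every split DS has a real unstable eigenvalue.
3. **Moderate repulsion.** For $1\le g\le3$, no split DS has an unstable eigenvalue. If also $g\neq1$ and $\kappa\ne\kappa_{\rm thr}$, it is orbitally stable.
4. **Strong repulsion.** For any fixed $\kappa/\kappa_{\rm thr}\in(0,1)$, the split DS has a real unstable eigenvalue for all sufficiently large $g$. For any fixed $g>3$, it is orbitally stable for all sufficiently small $\kappa/n$.

Thus the stability claim of Ref. [1] holds for $1<g\le3$, contrary to Ref. [2], but fails in two other regimes. Section II introduces the model and the definitions. Statement 1 is proved in Section III, and statements 2–4 in Section IV. Section V concludes the paper.

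## II. The model

The coupled GP equations, with $\kappa,g>0$, are

$$
i\phi_t=-\kappa\psi-\tfrac12\phi_{xx}+(|\phi|^2+g|\psi|^2)\phi,\qquad
i\psi_t=-\kappa\phi-\tfrac12\psi_{xx}+(|\psi|^2+g|\phi|^2)\psi .\tag{2}
$$

For chemical potential $-k>-\kappa$, we put $\{\phi,\psi\}=\sqrt{(\kappa-k)/(1+g)}\,e^{ikt}(p\pm q)$ and rescale $\sqrt{\kappa-k}\,x\to x$, $(\kappa-k)t\to t$. This gives

$$
\begin{aligned}
ip_t&=-\tfrac12p_{xx}+(|p|^2+|q|^2-1)p-b\,{\rm Re}(p\bar q)\,q,\\
iq_t&=-\tfrac12q_{xx}+(|p|^2+|q|^2-a)q-b\,{\rm Re}(p\bar q)\,p,
\end{aligned}\tag{3}
$$

where

$$
a=\frac{-k-\kappa}{\kappa-k}<1,\qquad \gamma=\frac{3-g}{1+g}\in(-1,3),\qquad b=1-\gamma=\frac{2(g-1)}{g+1}.
$$

For real stationary states we write $P=p^2$, $Q=q^2$, $\rho=P+Q$. The CW background $(p_\infty,q_\infty)$ is of one of two types.

- For $a\le\gamma$ it is symmetric: $P_\infty=1$, $Q_\infty=0$, and $a=1-4\kappa/[(1+g)n]$.
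- For $a>\gamma$, i.e., $\kappa<\kappa_{\rm thr}$, it is asymmetric: $P_\infty=(1-\gamma a)/(1-\gamma^2)$, $Q_\infty=(a-\gamma)/(1-\gamma^2)$, and $a=(n-\kappa)/(n+\kappa)$.

To treat both together, let

$$
\mu=\max(\gamma-a,0),\quad X=P_\infty-P,\quad Y=Q-Q_\infty,\quad Z=X-\gamma Y,\quad R=X-Y .
$$

Note that $\mu Q_\infty=0$. The stationary equations and their first integral are

$$
p''=-2Zp,\qquad q''=2(Y-\gamma X+\mu)q,\tag{4}
$$

$$
p'^2+q'^2=2W\equiv X^2-2\gamma XY+Y^2+2\mu Y .\tag{5}
$$

A *split DS* is a real solution $U=(p,q)$ with $p$ odd and $q$ even and positive, both being monotone for $x>0$ and tending to $(p_\infty,q_\infty)$. It has the inversion symmetry $\phi(-x)=-\psi(x)$ of the solitons of Ref. [1]. We also use

$$
w=-q'/q,\qquad J=qp'-pq'.
$$

By Eq. (4), $w\to\sqrt{2\mu}$ at $x\to+\infty$. For $|\gamma|<1$, Eq. (5) bounds $|X|+|Y|$ by a multiple of $|U'|$, so $X$ and $Y$ are integrable.

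A small perturbation $f+ih$ of $U$ obeys $f_t=L_-h$, $h_t=-L_+f$, where

$$
L_+=-\tfrac12\partial_x^2+\begin{pmatrix}3P+\gamma Q-1&2\gamma pq\\2\gamma pq&3Q+\gamma P-a\end{pmatrix},\tag{6}
$$

$$
L_-=-\tfrac12\partial_x^2+\begin{pmatrix}p''/2p&0\\0&q''/2q\end{pmatrix}+b\begin{pmatrix}Q&-pq\\-pq&P\end{pmatrix}.\tag{7}
$$

Their quadratic forms are denoted $H_\pm$. An *unstable eigenvalue* is a number $\lambda$ with ${\rm Re}\,\lambda>0$ for which $\lambda f=L_-h$, $\lambda h=-L_+f$ has a nonzero square-integrable solution.

Long sound waves shift the phase of the background at an arbitrarily small energy cost. The distance of a field $\Psi$ from the soliton is therefore measured by

$$
{\rm dist}(\Psi)=\inf_{y,\ \theta(x)}\left(\|\theta'\|_{L^2}+\|e^{-i\theta}\Psi(\cdot+y)-U\|_{H^1}\right).
$$

We call $U$ *orbitally stable* if, for small $\delta=\|\Psi(0)-U\|_{H^1}$, the solution of Eq. (3) exists for all $t$ and satisfies ${\rm dist}(\Psi(t))\le C\delta$.

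## III. Exact results for existence and uniqueness

### A. Existence and the splitting threshold

For $|\gamma|<1$, $W$ is positive away from the CW. The same is true for $\gamma\ge1$, where the background is symmetric and

$$
2W=R^2+2Q\,[1-a+(\gamma-1)P].\tag{8}
$$

The unsplit DS is $(\tanh x,0)$. Its second variation in $q$ is the Pöschl–Teller operator $M=-\frac12\partial_x^2+\gamma\tanh^2x-a$, cf. Refs. [6,7]. For $\gamma>0$ its ground state is ${\rm sech}^sx$, with $s(s+1)=2\gamma$. The spectrum of $M$ therefore begins at $a_c-a$, where

$$
a_c=s/2\quad(\gamma>0),\qquad a_c=\gamma\quad(\gamma\le0).
$$

In the original parameters, $a>a_c$ is the condition $\kappa<\kappa_c$.

Let $a>a_c$. For $\gamma=0$, the solution is $U=(\tanh x,\sqrt a)$ [1]. For $\gamma\ne0$, we minimize $\int_0^\infty(\frac12|U'|^2+W)dx$ over real fields with $p(0)=0$ that tend to the CW. None of the following operations raises the energy:

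- taking absolute values of $p$ and $q$;
- truncating them so that $X\ge0$ and $\gamma Y\ge0$;
- replacing $p_\infty-p$ and $|q-q_\infty|$ by their decreasing rearrangements.

For the last one, we use that monotone rearrangement does not increase gradient integrals, preserves integrals of functions of one field, and does not decrease $\int X|Y|dx$ [10].

A monotone minimizing sequence has a locally uniformly convergent subsequence. Its limit has finite energy, hence tends to the CW, and is a minimizer by lower semicontinuity. It solves Eq. (4) with $q'(0)=0$, and extends to $x<0$ by reflection. Either $q>0$ or $U=(\tanh x,0)$. The second option requires the symmetric background, where it is not a minimizer because $M$ has a negative eigenvalue. Thus $U$ is a split DS.

For any split DS with $\gamma\neq0$ and $\gamma q'\le0$ on $x>0$, the strong maximum principle applied to the two rows of $L_+U'=0$ yields

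$$
p'>0,\qquad \gamma q'<0\ \ (x>0),\qquad q''(0)\ne0 .\tag{9}
$$

Equation (1) gives $\kappa_c/n=0.021,\ 0.139,\ 0.193,\ 0.310$ at $g=0.1,\ 0.6,\ 0.8,\ 1.2$. The values computed in Ref. [1] on a finite ring are $0.025,\ 0.145,\ 0.205,\ 0.33$. The variational line $(7g-1)n/24$ is the tangent to curve (1) at $g=1$.

### B. Uniqueness and nonexistence for $g>1$

Here $|\gamma|<1$, and we use the Brezis–Oswald argument [11]. Positive functions $y_{1,2}$, with $\nu=y_1'/y_1-y_2'/y_2$, satisfy

$$
[(y_1^2-y_2^2)\nu]'=(y_1^2+y_2^2)\nu^2+(y_1^2-y_2^2)\left(\frac{y_1''}{y_1}-\frac{y_2''}{y_2}\right).\tag{10}
$$

Apply this to both components of two solutions, add the results, and integrate over $x>0$. The boundary terms vanish, leaving

$$
\int_0^\infty\left[(\delta P)^2+2\gamma\,\delta P\,\delta Q+(\delta Q)^2\right]dx\le0 ,
$$

where $\delta P$ and $\delta Q$ are the differences between the solutions. Hence the solutions coincide. Only their positivity and their limits were used.

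Now suppose that a split DS exists at $a\le a_c$, and let $\delta P=P-\tanh^2x$. Equation (10) gives $\int\delta P(\delta P+\gamma Q)dx\le0$. Multiplying the equation for $q$ by $q$ gives $\int Q(Q+\gamma\,\delta P)dx=-\langle Mq,q\rangle\le0$. The sum of these inequalities forces $q\equiv0$, a contradiction.

### C. Uniqueness and nonexistence for $0<g\le1$

Here $1\le\gamma<3$ and $Y=Q$, and the preceding argument fails. We first show that any split DS obeys

$$
0<R<p'<X\qquad(x\ge0).\tag{11}
$$

The first inequality follows from the maximum principle, since

$$
-R''+4\rho R=2|U'|^2+4Q[2(\gamma-1)P+1-a]>0 .
$$

The last follows from $p'^2=X^2-2\gamma\int_0^XY\,dX$. For the middle one, set $\Delta=p'-R$, so that

$$
\Delta'=2p\Delta+2Q[(\gamma-1)p-w].
$$

Wherever $\Delta\le0$, Eqs. (5) and (8) give $w^2>2(\gamma-1)P\ge(\gamma-1)^2P$, and hence $\Delta'<0$. Such a point would prevent $\Delta$ from vanishing at infinity. This proves (11).

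Next we take $p$ as the independent variable. By Eq. (5),

$$
p'^2=A(p,Q,w)\equiv X^2+Q^2+Q(2\gamma P-2a-w^2),
$$

and Eq. (4) becomes the planar system

$$
\frac{dQ}{dp}=-\frac{2Qw}{\sqrt A},\qquad \frac{dw}{dp}=F\equiv-\frac{A_Q}{\sqrt A}.\tag{12}
$$

The first right-hand side is decreasing in $w$, while

$$
F_Q=\frac{A_Q^2-4A}{2A^{3/2}},\qquad F_w=\frac{w(A+X^2-Q^2)}{A^{3/2}} .
$$

On a split DS, inequalities (11) give

$$
Q^2(A_Q^2-4A)=\left[(p'+Q)^2-X^2\right]\left[(p'-Q)^2-X^2\right]<0 .\tag{13}
$$

The quantity $A_Q^2-4A$ is the discriminant of $A$ as a quadratic in $Q$, so it does not depend on $Q$. At the values $(p,w)$ taken by a split DS, we therefore have $A>0$ and $F_Q<0$ for *all* $Q$.

Two distinct split DSs must have different $Q(0)$, say $Q_1(0)>Q_2(0)$. Put $d=Q_1-Q_2$ and $e=w_2-w_1$. Comparing the right-hand sides of Eq. (12) through the intermediate point $(Q_2,w_1)$, we obtain

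$$
e_p=c_1e+c_2d,\qquad d_p=c_3e+c_4d,\qquad c_1,c_3\ge0,\quad c_2>0,\tag{14}
$$

with continuous coefficients on $0\le p<1$. Since $d(0)>0$ and $e(0)=0$, the function $e$ is positive and increasing. This contradicts $w_{1,2}\to\sqrt{2\mu}$, and proves uniqueness.

If a split DS existed at $a\le s/2$, we could compare it with $(Q_2,w_2)=(0,sp)$. For this pair $F=(2a-sP)/X\le s$, so $e=sp-w$ obeys $e_p\ge c_1e+c_2Q$. Again $e$ is positive and increasing. But its limit is $s-\sqrt{2\mu}\le0$. This completes the proof of statement 1.

### D. Positivity of $L_+$

We now show that

$$
L_+\ge0,\qquad\ker L_+={\rm span}\,U' .\tag{15}
$$

For $\gamma=0$ this is immediate from the explicit solution. Otherwise, the operator splits into two parity sectors.

If $f_1$ is even and $f_2$ is odd, write $f=(p'z_1,q'z_2)$. Then

$$
H_+=\int\left[\tfrac12p'^2z_1'^2+\tfrac12q'^2z_2'^2-2\gamma pqp'q'(z_1-z_2)^2\right]dx .
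$$

By Eq. (9), this is nonnegative and vanishes only for $f\propto U'$.

If $f_1$ is odd and $f_2$ is even, then $H_+\ge0$ because $U$ is a minimizer. For $|\gamma|<1$ there is no kernel, as $f=(pz_1,qz_2)$ gives

$$
H_+=\int\left[\tfrac12Pz_1'^2+\tfrac12Qz_2'^2+2(P^2z_1^2+2\gamma PQz_1z_2+Q^2z_2^2)\right]dx .
$$

For $\gamma\ge1$, a kernel element $f$ in this sector decays exponentially, so it satisfies the linearization of Eq. (5). The variations at fixed $p$,

$$
d=2q(f_2-q'f_1/p'),\qquad e=(f_2/q)'+w'f_1/p',
$$

then solve a system of the form (14) with $e(0)=0$. If $d(0)=0$, the linearized Eq. (5) gives $f_1'(0)=0$, so $f\equiv0$. Otherwise $|e|$ is positive and increasing. However, $|w'|=|A_Q|<2p'$ by Eq. (13), and

$$
(f_2/q)'=-\frac4Q\int_x^\infty Q\,(qf_2+\gamma pf_1)\,dx\to0,
$$

because $Q$ decreases. Thus $e\to0$, a contradiction, and (15) is proved.

For $a\ne\gamma$, the matrix in Eq. (6) is positive definite at infinity. In that case $L_+$ has a bounded inverse on the orthogonal complement of $U'$.

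## IV. Stability and instability of the split dark solitons

### A. Reduction to the sign of $H_-$

The density $\rho$ of a split DS is bounded away from zero. We may therefore write $h=\theta U+\eta U^\perp$, with $U^\perp=(q,-p)$. In these variables

$$
H_-=\int\left\{\tfrac12\rho\,\theta'^2-2J\eta\theta'+\tfrac12\rho\,\eta'^2+\left[(1-a)(P-Q)+4bPQ\right]\eta^2\right\}dx,\tag{16}
$$

$$
\ell\equiv\int h\cdot U'\,dx=\int\left(\tfrac12R\,\theta'+J\eta\right)dx .
$$

Both are continuous on the space $\mathcal H$ of pairs $(\theta',\eta)\in L^2\times H^1$. We need three criteria of the usual energy–momentum type, cf. Refs. [12,13].

**(I)** *If $a\neq\gamma$ and $H_-[h]<0$ for some $h\in H^1$ with $\ell=0$, there is a real unstable eigenvalue.*

Minimize $H_-$ subject to $\ell=0$ and $\langle L_+^{-1}h,h\rangle\le1$. On this set $\|h\|_{L^2}^2\le H_+[h]^{1/2}\le C\|h\|_{H^1}$, so minimizing sequences are bounded in $H^1$. The potential in $L_-$ tends to nonnegative matrices at $\pm\infty$, so $H_-$ is weakly lower semicontinuous. The negative minimum $-\lambda^2$ is thus attained, and $L_-h=-\lambda^2L_+^{-1}h+{\rm const}\cdot U'$. Then $f=L_-h/\lambda$ satisfies $L_+f=-\lambda h$.

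**(II)** *If $H_-\ge0$ whenever $\ell=0$, there is no unstable eigenvalue.*

An eigenmode with $\lambda\ne0$ has $h\perp U'$, and $H_+[f]>0$ by (15). The eigenvalue equations give $\lambda/\bar\lambda=-H_-[h]/H_+[f]\le0$, so $\lambda$ is imaginary.

**(III)** *If $a\ne\gamma$ and $H_->0$ for all nonzero elements of $\mathcal H$ with $\ell=0$, then $U$ is orbitally stable.*

At infinity $J\to0$, and the coefficient of $\eta^2$ in Eq. (16) has a positive limit. Hence $H_-$ is a coercive form plus a weakly continuous one. By weak compactness, the hypothesis implies that $H_-+4\Lambda\ell^2$ is coercive on $\mathcal H$ for large $\Lambda$.

Equation (3) is locally well posed in $U+H^1$, because its nonlinearity is locally Lipschitz there. It conserves the energy $E$ and the momentum $\Pi=\int{\rm Im}(\bar\Psi\cdot\Psi_x)dx$. A field with small ${\rm dist}(\Psi)$ can be represented as

$$
\Psi(\cdot+y)=e^{i\theta}\Phi,\qquad\Phi=U+f+i\eta U^\perp,\qquad f\perp U',
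$$

with real $f,\eta$, and with $N=\|f\|_{H^1}+\|\eta\|_{H^1}+\|\theta'\|_{L^2}$ comparable to ${\rm dist}(\Psi)$. Indeed, $\theta$ is the argument of $U\cdot\Psi(\cdot+y)$. An additional shift $\delta y$ changes $\langle f,U'\rangle$ into $\delta y\|U'\|^2+O(\delta y^2+N)$, which vanishes for some $\delta y=O(N)$.

Since $e^{i\theta}\to1$ at both infinities,

$$
\Pi=\int\left[(|\Phi|^2-\rho_\infty)\theta'+{\rm Im}(\bar\Phi\cdot\Phi_x)\right]dx\pmod{2\pi\rho_\infty}.
$$

When $\Pi$ and $N$ are small this is an equality, and $\Pi=-2\ell+O(N^2)$. The energy is a polynomial functional of $(f,\eta,\theta')$, with $E-E(U)=H_+[f]+H_-+O(N^3)$. Therefore the conserved quantity $E-E(U)+\Lambda\Pi^2$, which is initially $O(\delta^2)$, bounds $N^2$ up to a constant as long as $N$ is small. By continuity in time, ${\rm dist}(\Psi(t))\le C\delta$. In particular, $\Psi$ remains bounded, and Gronwall's inequality for $\|\Psi-U\|_{H^1}$ gives global existence.

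### B. Instability for $0<g<1$

Take $h=(0,q)$, which rotates the phase of $\phi-\psi$ relative to $\phi+\psi$. Then $\ell=\int qq'dx=0$, and Eq. (7) gives

$$
H_-[h]=b\int p^2q^2\,dx<0,
$$

since $b<0$. Here $a<1<\gamma$, so criterion (I) proves statement 2. The destabilizing direction is purely imaginary, so it cannot be detected by energy minimization over real fields.

### C. An exact decomposition of $H_-$ for $1\le g\le3$

Let "f.p." denote the finite part of an integral, obtained by excluding $|x|<\delta$ and dropping the term proportional to $1/\delta$ as $\delta\to0$. Define

$$
G=-\,{\rm f.p.}\!\int_0^\infty\left(\frac{X^2}P+\frac{Y^2}Q\right)dx .\tag{17}
$$

Let $h$ be smooth and equal to constant multiples of $U$ near $\pm\infty$. Put $j_1=ph_1'-p'h_1$ and $j_2=qh_2'-q'h_2$. Integration by parts on $|x|>\delta$ gives

$$
H_-=\tfrac12\,{\rm f.p.}\!\int\left(\frac{j_1^2}P+\frac{j_2^2}Q\right)dx+b\int\rho^2\eta^2dx,\qquad
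2\ell={\rm f.p.}\!\int\left(\frac{Xj_1}P-\frac{Yj_2}Q\right)dx .
$$

The boundary terms at $\pm\delta$ are odd in $\delta$, so they have no finite part. Choose $c=p'(0)h_1(0)/P_\infty$, which makes $j_1+cX=O(x^2)$. Completing the squares, we find

$$
H_-+2c\ell=\frac12\int\left[\frac{(j_1+cX)^2}P+\frac{(j_2-cY)^2}Q\right]dx+b\int\rho^2\eta^2dx+Gc^2,\tag{18}
$$

where all integrals converge. By density and Fatou's lemma, (18) holds with "$\ge$" on all of $\mathcal H$.

Suppose that $G>0$. For $b\ge0$, criterion (II) applies. For $b>0$, the equalities $H_-=\ell=0$ force $c=0$, $\eta=0$ and $j_2=0$, hence $\theta'=0$. Then criterion (III) applies if $a\neq\gamma$. Statement 3 is thus reduced to proving $G>0$ for $0\le\gamma\le1$.

The endpoints are explicit. For $\gamma=0$, $G=2$. For $\gamma=1$, $U=(\tanh mx,\sqrt{1-m^2}\,{\rm sech}\,mx)$ is the Manakov dark-bright soliton [14], with $m^2=2(1-a)$, and $G=m+1/m$.

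### D. Proof that $G>0$ for $1<g<3$

Now $0<\gamma<1$, and $X,Y$ are positive and strictly decreasing on $x>0$. We write

$$
G=\int_0^\infty\left(X-\frac{Y^2}Q\right)dx-P_\infty\,{\rm f.p.}\!\int_0^\infty\frac XP\,dx ,\tag{19}
$$

and determine the sign of each integral.

*Step 1: the first integral is positive.* Equation (4) gives

$$
-Z''+4(P+\gamma^2Q)Z=2p'^2+2\gamma q'^2+4\gamma Q[(1-\gamma^2)Y+\mu]>0,
$$

so $Z>0$, i.e., $X>\gamma Y$. Consequently,

$$
q'^2=2\int_0^Y(Y-\gamma X+\mu)\,dY\le(1-\gamma^2)Y^2+2\mu Y.\tag{20}
$$

Using $Y\le Q$, we obtain

$$
w'=w^2-2(Y-\gamma X+\mu)\le2\gamma X-(1+\gamma^2)Y^2/Q .
$$

Since $\int_0^\infty w'dx=\sqrt{2\mu}\ge0$ and $1+\gamma^2>2\gamma$, the claim follows.

*Step 2: $Y/X$ is nondecreasing.* Introduce

$$
\alpha=\frac{pp'}X,\qquad\beta=-\frac{qq'}Y,\qquad\varepsilon=\alpha-\beta=\frac12\left(\ln\frac YX\right)',
$$

$$
I=XZ-p'^2=q'^2-Y(Y-\gamma X+2\mu).
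$$

The two expressions for $I$ agree by Eq. (5). Differentiation, using $\mu Q=\mu Y$, yields

$$
\alpha'=Z-\frac{2P+X}{X^2}I,\qquad\beta'=\gamma X-Y+\frac{2Q-Y}{Y^2}I,\qquad I'=-2\gamma XY\varepsilon .\tag{21}
$$

Hence

$$
\varepsilon'=b(X+Y)-\Gamma I,\qquad\Gamma=\frac{2P_\infty-X}{X^2}+\frac{2Q_\infty+Y}{Y^2}.\tag{22}
$$

The function $\Gamma$ is positive and increasing, so $b(X+Y)/\Gamma$ is decreasing.

Suppose that $\varepsilon<0$ on a maximal interval $(x_1,x_2)$. As $\varepsilon(0)=0$, we have $\varepsilon(x_1)=0$ and $\varepsilon'(x_1)\le0$. Thus $I\ge b(X+Y)/\Gamma>0$ at $x_1$. On the interval $I$ increases, so $\varepsilon'<0$ throughout it, and $x_2=\infty$. This contradicts $I\to0$. Therefore $\varepsilon\ge0$, and then $I\ge0$ by Eq. (21).

*Step 3: $\sigma=I/Y$ is nonincreasing.* We have

$$
\sigma'=-2\gamma X\chi,\qquad\chi\equiv\varepsilon-\frac{\beta\sigma}{\gamma X},\qquad\chi(0)=0 .
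$$

Suppose that $\chi<0$ on a maximal interval $(x_1,x_2)$. Then $\sigma$ increases there. Equation (20) gives $0\le\sigma\le\gamma Z\to0$, so $x_2$ is finite.

At a zero of $\chi$ we have $\sigma'=0$ and $\alpha=\beta[1+\sigma/(\gamma X)]$. There Eqs. (21) and (22) give

$$
\chi'=b(X+Y)-\sigma\left[\Gamma Y+\frac{\beta'+2\alpha\beta}{\gamma X}\right]=b(X+Y)-\frac{\sigma B}{\gamma},\tag{23}
$$

where

$$
B=\gamma\Gamma Y+\left(\frac{2Q}Y-1\right)T+\frac{2\mu}X+\frac{2Q}Y\,\frac\sigma X\left(1+\frac T\gamma\right),\qquad
T=\frac{q'^2}{XY}=\frac{Y+2\mu+\sigma}X-\gamma .
$$

On $[x_1,x_2]$, the functions $T$, $\sigma/X$, $1/X$ and $Q/Y\ge1$ are nonnegative and nondecreasing, by Step 2. So is

$$
\Gamma Y=\frac YX\left(\frac{2P_\infty}X-1\right)+\frac{2Q_\infty}Y+1 .
$$

The last expression in Eq. (23) is thus strictly decreasing on this interval, and $\chi'(x_2)<\chi'(x_1)\le0$. But $\chi$ reaches zero at $x_2$ from below, which requires $\chi'(x_2)\ge0$. Hence $\chi\ge0$ everywhere.

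*Step 4: the second integral is nonpositive.* We have $J>0$ and $J'=-2pq[b(X+Y)+\mu]$. Using $p'^2=XZ-I$ and $\beta w=q'^2/Y=Y-\gamma X+2\mu+\sigma$, we find

$$
\left(\frac XJ\right)'=-\frac{2pq}{J^2}\left[\mu X+Xw\varepsilon+\sigma(X-Y)\right].
$$

By Step 3, $Xw\varepsilon\ge\beta w\sigma\ge(Y-\gamma X)\sigma$. The bracket is therefore at least $bX\sigma\ge0$, so $X/J$ is nonincreasing. Since $J/P=-(q/p)'$, integration by parts gives

$$
{\rm f.p.}\!\int_0^L\frac XP\,dx=-\frac{Xq}{Jp}\bigg|_{x=L}+\int_0^L\frac qp\left(\frac XJ\right)'dx\le0
$$

for every $L$. Together with Step 1 and Eq. (19), this proves $G>0$, and with it statement 3.

### E. Strong cross-repulsion

**Instability at intermediate mixing.** Fix $r=\kappa/\kappa_{\rm thr}=(P_\infty-Q_\infty)/\rho_\infty\in(0,1)$ and let $g\to\infty$. Then $\gamma\to-1$, $P_\infty-Q_\infty\to1$ and $\rho_\infty\to1/r$. By Eq. (9), $|p|\le p_\infty$ and $0<q\le q_\infty$, so the solitons have subsequential limits in $C^2_{\rm loc}$. Any limit solves

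$$
p''=-2Zp,\qquad q''=2Zq,\qquad|U'|^2=Z^2,\qquad Z=1-P+Q .
$$

Here $Z(0)>0$, and a zero of $Z$ would be an equilibrium point. Thus $Z>0$ everywhere. The bounded function $q$ is then convex, hence constant, hence zero. We conclude that $U\to(\tanh x,0)$ locally. In particular $R\to1/r-\tanh^2x\ge1/r-1$, and by Fatou's lemma

$$
S\equiv\int_1^\infty R^2dx\to\infty .\tag{24}
$$

The soliton consists of a scalar core inside a very broad density depression.

Let $\zeta(x)=\max(-1,\min(x,1))$, and take

$$
h_0=\left(\max\{|p|,p(1)\},\ \zeta q\right).
$$

For $|x|\ge1$ we have $h_0={\rm sgn}(x)U$, and this region contributes $-U(1)\cdot U'(1)$ to $H_-$. Local convergence then gives, with $\tau=\tanh1$,

$$
H_-[h_0]\to-2\tau^3-\tau(1-\tau^2)=-\tau(1+\tau^2)<0 .
$$

The quantity $\ell_0=\ell[h_0]$ stays bounded, because $U$ is bounded and monotone on each half-line.

To meet the constraint, add $\theta U$, with $\theta=0$ for $|x|\le1$ and $\theta'=-\ell_0R/S$ for $|x|>1$. This makes $\ell=0$, and raises $H_-$ only by

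$$
\tfrac12\int\rho\,\theta'^2dx\le\rho_\infty\ell_0^2/S\to0 .
$$

Hence $H_-<0$ for large $g$. A slow cutoff far from the core changes $H_-$ and $\ell$ arbitrarily little, and subtracting a small multiple of $U'$ restores $\ell=0$. Criterion (I) now yields a real unstable eigenvalue. The mechanism resembles the drift instability of scalar DSs in saturable media [15], although the present nonlinearity is cubic.

**Stability at weak mixing.** Fix $g>3$, and consider first $a=1$, i.e., $\kappa=0$. Sections III A, B and D apply to this case too. Now $W$ is symmetric in $p$ and $q$, so $(\min(p,q),\max(p,q))$ is also a minimizer on $x>0$. By uniqueness, $q\ge|p|$.

The operator $L_-$ is diagonal in the variables $h_2\pm h_1$. The functions $q\pm p$ are nonnegative, hence positive, solutions of the two resulting scalar equations. Therefore

$$
H_-\ge\frac14\sum_\pm\int(q\pm p)^2\left[\left(\frac{h_2\pm h_1}{q\pm p}\right)'\right]^2dx .
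$$

The right-hand side vanishes only on combinations of $U$ and $(q,p)$. The first is the zero element of $\mathcal H$, and the second has $\ell=2p_\infty q_\infty\ne0$. As in the proof of (III), $H_-+4\Lambda\ell^2$ is coercive at $a=1$.

By (15), $L_+$ is invertible in the parity sector of $U$. The implicit function theorem and uniqueness show that $U-(p_\infty,q_\infty)\in H^2(0,\infty)$ depends continuously on $a$. Coercivity therefore persists for $a$ close to $1$, and criterion (III) completes the proof of statement 4.

## V. Conclusion

The symmetry-breaking DS of the linearly coupled GP system is unique, and exists exactly below the boundary (1). It is always unstable in the miscible case $0<g<1$. It is stable for $1<g\le3$ with either inner or outer immiscibility. In particular, in the fiber model it exists and is stable for $\kappa<(15-\sqrt{33})n/16$. Strong cross-repulsion produces a second instability, at intermediate mixing.

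Some questions remain open. On the lines $g=1$ and $\kappa=\kappa_{\rm thr}$, we have proved only the absence of unstable eigenvalues. For $g>3$, we have shown that both stable and unstable solitons occur, but have not located the boundary between them. The two-dimensional split vortices of Ref. [1] are not treated here.
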